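\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[On the Shape of Nonlocal Liquid Drops]{On the Shape of Nonlocal Liquid Drops:\\ Sharp Rates, Convexity and Uniqueness}
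\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider volume constrained minimizers of the $s$-fractional perimeter plus a potential energy. We find the optimal rate at which small minimizers approach a ball, and show that $\beta$-H\"older continuity of the potential forces them to be convex exactly when $\beta>1-s$. For convex potentials we prove that large minimizers are convex and unique, and that small ones are unique up to translations. If the Hessian of the potential is pinched, convexity and uniqueness hold for every volume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\ge2$, $s\in(0,1)$ and $m>0$. This paper is about the solutions $E_m\subset\R^N$ of
\begin{equation}\label{P}
\min\Big\{\cE_{s,g}(E):=P_s(E)+\int_E g\,dx\ :\ |E|=m\Big\},
\end{equation}
where $g:\R^N\to\R$ is a coercive potential and
\[
P_s(E):=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{N+s}}
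\]
is the fractional perimeter of \cite{CRS}.

With the usual perimeter in place of $P_s$, this is the classical model of a drop in an external field. McCann \cite{McC} records the following problem about it, attributed to Almgren.
\begin{description}
\item[Question] When $g$ is convex, must minimizers be convex, and are they unique?
\end{description}
The planar case was settled by McCann \cite{McC} and De Philippis and Goldman \cite{DG}. Figalli and Maggi \cite{FM} proved convexity for small volumes, and uniqueness in that regime is studied in \cite{Ind20}. Convexity for large volumes goes back to the methods of \cite{ACC,CC}. Recently Bagagiolo, De Philippis and Goldman \cite{BDG} proved convexity and uniqueness above the Cheeger volume for strictly convex $g\in C^{1,\alpha}$. For $N\ge3$ the intermediate volumes remain open.

Less is known about \eqref{P}. Existence and regularity are due to Cesaroni and Novaga \cite{CN}. Set
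\[
\sigma=\sigma(m):=(m/|B_1|)^{1/N}.
\]
Bessas, Novaga and Onoue \cite[Theorem 1.1]{BNO} proved that, for locally Lipschitz $g$ and small $m$, every minimizer is convex, is of class $C^{2,\alpha}$ for $\alpha<s$, and satisfies
\begin{equation}\label{annulus}
B_{\sigma(1-r_0)}(x_m)\subset E_m\subset B_{\sigma(1+r_0)}(x_m)
\end{equation}
with $r_0\le Cm^{s^2/(2N^2)}$. The Question for \eqref{P} is posed in \cite{Ind24}, where stability is proved for radial potentials.

We first give the sharp form of the theorem of \cite{BNO}. Below, $S$ is the unit sphere and $\cC^\tau$ is the H\"older--Zygmund space, which is the usual H\"older space when $\tau$ is not an integer. Hypothesis \ref{H2} means $g\in C^{0,\beta}_{\rm loc}$ if $\beta\le1$ and $g\in C^{1,\beta-1}_{\rm loc}$ if $\beta>1$.

\begin{theorem}\label{thm:rate}
Let $\beta\in(0,2]$ and let $g$ satisfy \ref{H1} and \ref{H2}. There are $m_0,C>0$, depending on $N,s,\beta,g$, such that for $m<m_0$ every minimizer of \eqref{P} has the form
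\[
E_m=x_m+\sigma\,\{t\omega:\ \omega\in S,\ 0\le t<1+\varphi_m(\omega)\},
\]
where $|x_m|\le C$, $\dist(x_m,\{g=\min g\})\to0$ as $m\to0$, and
\begin{equation}\label{rate}
\|\varphi_m\|_{\cC^{1+s+\min\{\beta,1\}}(S)}\le C\,m^{\frac{s+\beta}{N}}.
\end{equation}
In particular \eqref{annulus} holds with $r_0\le Cm^{(s+\beta)/N}$. If $\beta>1-s$, then $E_m$ is convex.
\end{theorem}

For Lipschitz potentials the exponent $s^2/(2N^2)$ thus becomes $(1+s)/N$, and the boundary is of class $C^{2,s}$. In this one case, and in the weaker norms $C^{2,\alpha}$ with $\alpha<s$, the rate could also be obtained by combining \cite{BNO} with the stability estimate of Ciraolo, Figalli, Maggi and Novaga \cite[Theorem 1.5]{CFMN}. Neither the exponent in \eqref{rate} nor the condition $\beta>1-s$ can be improved.

\begin{theorem}\label{thm:opt}
\begin{enumerate}[label=(\roman*)]
\item Let $\beta\in(0,2]$ and $g(x)=(|x|^2+x_1^2)^{\beta/2}$, which satisfies \ref{H1} and \ref{H2}. There is $c>0$ such that, for small $m$, every minimizer satisfies
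\[
\inf_{y\in\R^N}\frac{|E_m\sd B_\sigma(y)|}{m}\ge c\,m^{\frac{s+\beta}N}.
\]
\item There are a coercive $g\in C^{0,1-s}_{\rm loc}(\R^N)$ and volumes $m_k\to0$ for which the minimizer of \eqref{P} is unique and is not convex.
\end{enumerate}
\end{theorem}

The example with $\beta=2$ is a polynomial, so no smoothness assumption gives an exponent above $(2+s)/N$.

Our next result answers the Question for \eqref{P} outside a bounded interval of volumes. It requires no differentiability or nondegeneracy of the potential.

\begin{theorem}\label{thm:convex}
Let $g:\R^N\to\R$ be convex and coercive.
\begin{enumerate}[label=(\roman*)]
\item There is $m_0>0$ such that, for $m<m_0$, the minimizers of \eqref{P} are convex and are translates of one another. If $g$ is strictly convex, there is only one.
\item The function $m\mapsto\cE_{s,g}(E_m)/m$ has a largest minimum point $m_1\in(0,\infty)$. For every $m\ge m_1$ the minimizer of \eqref{P} is unique and convex.
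\end{enumerate}
\end{theorem}

The translations in (i) are unavoidable when $g$ attains its minimum on an open set. For potentials close to an isotropic quadratic one, there is no exceptional interval.

\begin{corollary}\label{cor:all}
There is $\delta=\delta(N,s)>0$ with the following property. If $g\in C^2(\R^N)$ satisfies $aI\le D^2g\le(1+\delta)aI$ for some $a>0$, then for every $m>0$ the minimizer of \eqref{P} is unique and convex.
\end{corollary}

We know of no earlier result on uniqueness, or on convexity at large volume, for \eqref{P} with non-radial $g$. We do not settle the Question for a general convex potential and $m_0\le m<m_1$.

The paper is organized as follows. Section \ref{sec:not} collects notation and the results we quote. In Section \ref{sec:prox} we show that small minimizers are $C^1$-close to a ball. The scheme is that of \cite{FM,BNO}, but we restore the volume with balls instead of dilations, so that $g$ need not be Lipschitz.

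In Section \ref{sec:reg} we prove that $P_s$ is uniformly convex near the ball in suitable coordinates. Together with the smoothness of the curvature operator, due to Cabr\'e, Fall and Weth \cite{CFW}, this gives Theorem \ref{thm:rate}. Theorem \ref{thm:opt} is proved in Section \ref{sec:opt}. In Section \ref{sec:uniq} we prove Theorem \ref{thm:convex}(i) by showing that the energy is jointly convex in the position and the shape of the drop. The treatment of the potential there is an infinitesimal version of the displacement convexity used in \cite{McC}.

Section \ref{sec:large} deals with large volumes. As in \cite{ACC,CC,BDG}, we pass to an unconstrained problem. We then use a sliding argument, in the spirit of the concavity principles of \cite{Kor,ALL}, based on an inequality for the fractional mean curvature of Minkowski combinations. A related concavity property underlies the preservation of convexity by the fractional mean curvature flow \cite{CNR}.

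\section{Notation and Setting}\label{sec:not}

We write $B=B_1(0)$ and $S=\partial B$. Sets that differ by a null set are identified, except in Section \ref{sec:large}. With $L(A,A'):=\int_A\int_{A'}|x-y|^{-N-s}$, we have
\begin{gather}
P_s(A\cup A')=P_s(A)+P_s(A')-2L(A,A')\quad\text{if }A\cap A'=\emptyset,\label{add}\\
P_s(E\cup F)+P_s(E\cap F)\le P_s(E)+P_s(F).\label{sub}
\end{gather}
The hypotheses on the potential are:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $g$ is continuous and $g(x)\to+\infty$ as $|x|\to\infty$;
\item\label{H2} $g\in C^{0,\beta}_{\rm loc}(\R^N)$ if $\beta\in(0,1]$, and $g\in C^{1,\beta-1}_{\rm loc}(\R^N)$ if $\beta\in(1,2]$.
\end{enumerate}
Under \ref{H1} minimizers exist by the direct method \cite{CN}. We normalize $\min g=g(0)=0$. For any $z\in\R^N$, a set $E$ solves \eqref{P} if and only if $(E-z)/\sigma$ solves
\begin{equation}\label{PG}
\min\{\cE_{s,G}(F):|F|=|B|\},\qquad\text{with }G(x)=\sigma^sg(z+\sigma x).
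\end{equation}

\begin{theorem}[{\cite[Theorem 1.1, Lemma B.1, Corollary 3.6]{F2M3}}]\label{thm:F}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $|E|=|B|$, then $P_s(E)\ge P_s(B)+c(N,s)\inf_y|E\sd B_1(y)|^2$.
\item If $K$ is convex and $|E|<\infty$, then $P_s(E\cap K)\le P_s(E)$.
\item Let $E_j$ be bounded sets with $|E_j\sd B|\to0$. Assume that, for a fixed $\Lambda$, $P_s(E_j)\le P_s(F)+\Lambda|E_j\sd F|$ for all bounded $F$. Then for large $j$ the boundary of $E_j$ is the radial graph over $S$ of a function that tends to $1$ in $C^1(S)$.
\end{enumerate}
\end{theorem}

For a positive Lipschitz function $v$ on $S$ we put
\[
E_v:=\{t\omega:\ \omega\in S,\ 0\le t<v(\omega)^{1/N}\},\qquad \cP(v):=P_s(E_v).
\]
In this coordinate the volume is linear: $|E_v|=\frac1N\int_Sv$. We use the convex sets
\[
\cU_\eta:=\Big\{v:\|v-1\|_{C^{0,1}(S)}\le\eta,\ \int_S(v-1)=0\Big\},\qquad
\cV_\eta:=\Big\{v\in\cU_\eta:\int_Sv\,\omega\,d\omega=0\Big\}.
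\]
We denote by $\Pi$ the $L^2(S)$-projection onto the orthogonal complement of $1,\omega_1,\dots,\omega_N$, and by $[\,\cdot\,]_b$ the $C^{0,b}$ seminorm. Let
\[
[\psi]_*^2:=\int_S\int_S\frac{|\psi(x)-\psi(y)|^2}{|x-y|^{N+s}}=\int_S\psi\,\cL\psi,\qquad
\cL\psi(x):=2\,\mathrm{P.V.}\!\int_S\frac{\psi(x)-\psi(y)}{|x-y|^{N+s}}\,dy.
\]
Then $\|\psi\|_*^2:=[\psi]_*^2+\|\psi\|^2_{L^2}$ defines the norm of $H^{(1+s)/2}(S)$. By \cite[Section 2]{F2M3}, the spherical harmonics of degree $k$ are eigenfunctions of $\cL$, with eigenvalues
\[
0=\mu_0<\mu_1<\mu_2<\dots,\qquad \mu_1=s(N-s)P_s(B)/|S|.
\]
The operator $\cL$ is an elliptic pseudodifferential operator of order $1+s$. So, by linear Schauder theory \cite[Chapter 13]{Tay},
\begin{equation}\label{iso}
\cL-\mu_1:\ \Pi C^{1,\alpha}(S)\to\Pi C^{0,\alpha-s}(S)\quad\text{is an isomorphism for }\alpha\in(s,1).
\end{equation}

The fractional mean curvature of $E$ at $x\in\partial E$ is
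\[
H_E(x):=\lim_{\eps\to0}H_E^\eps(x),\qquad H^\eps_E(x):=\int_{|y-x|>\eps}\frac{\chi_{E^c}(y)-\chi_E(y)}{|y-x|^{N+s}}\,dy,
\]
and we set $h(v)(\omega):=H_{E_v}(v(\omega)^{1/N}\omega)$.

\begin{theorem}[{\cite[Theorem 2.1 and Section 5]{CFW}}]\label{thm:CFW}
For $\alpha\in(s,1)$, the map $h$ is smooth from a neighbourhood of $1$ in $C^{1,\alpha}(S)$ to $C^{0,\alpha-s}(S)$, and $Dh(1)=\frac1N(\cL-\mu_1)$.
\end{theorem}

For such $v$ and Lipschitz $\psi$, the first variation formula reads
\begin{equation}\label{first}
D\cP(v)[\psi]=\frac1N\int_Sh(v)\,\psi.
\end{equation}
See \cite[Section 6]{F2M3} for smooth data; the general case follows by approximation.

Finally, for $l\in\{0,1\}$ and $\alpha,\gamma\in(0,1)$,
\begin{equation}\label{rot}
\|f\|_{\cC^{l+\alpha+\gamma}(S)}\le CA,\qquad A:=\|f\|_{C^{l,\alpha}}+\sup_{R\in SO(N)\setminus\{I\}}\frac{\|f\circ R-f\|_{C^{l,\alpha}}}{|R-I|^\gamma}.
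\end{equation}
Indeed, average $f\circ R$ against a smooth probability density at scale $\tau$ around $I$. The resulting function $f_\tau$ satisfies $\|f-f_\tau\|_{C^{l,\alpha}}\le A\tau^\gamma$ and $\|f_\tau\|_{C^{l+1,\alpha}}\le CA\tau^{\gamma-1}$. It remains to recall that $\cC^{l+\alpha+\gamma}$ is the real interpolation space $(C^{l,\alpha},C^{l+1,\alpha})_{\gamma,\infty}$, see \cite[Section 1.2]{Lun}.

\section{Uniform Proximity to a Ball}\label{sec:prox}

We start with a one-sided form of the density estimate of \cite{CRS}.

\begin{lemma}[Density estimate]\label{lem:dens}
For every $\Lambda>0$ there is $\delta=\delta(N,s,\Lambda)>0$ with the following property. Let $r\le1$ and $P_s(A)<\infty$, and assume that
\[
P_s(A)\le P_s(A\setminus B_\rho(y))+\Lambda|A\cap B_\rho(y)|\qquad\text{for all }\rho\le r.
\]
If $|A\cap B_r(y)|\le\delta r^N$, then $|A\cap B_{r/2}(y)|=0$.
\end{lemma}

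\begin{proof}
By scaling we take $r=1$ and $y=0$. Let $Z_\rho=A\cap B_\rho$ and $w(\rho)=|Z_\rho|$. By the isoperimetric inequality and \eqref{add},
\[
c\,w(\rho)^{1-s/N}\le P_s(Z_\rho)\le2L(Z_\rho,B_\rho^c)+\Lambda w(\rho)\le C\int_{Z_\rho}(\rho-|x|)^{-s}dx.
\]
Integrating over $\rho\in(a,b)$ gives $w(a)^{1-s/N}\le C(b-a)^{-s}w(b)$. Hence the numbers $w_j=w(\frac12+2^{-j-1})$ satisfy $w_{j+1}\le C^{j+1}w_j^{N/(N-s)}$, and they tend to $0$ if $w_0$ is small.
\end{proof}

The \emph{median} of a bounded set $E$ of positive measure is the unique minimum point of $y\mapsto\int_E|x-y|\,dx$.

\begin{proposition}\label{prop:flat}
For all $M,\eta>0$ there is $\delta=\delta(N,s,M,\eta)>0$ with the following property. Let $G\ge0$ be continuous with $G\le M$ in $B_2$. Let $E$ minimize $\cE_{s,G}$ among sets of volume $|B|$, and assume $|E\sd B|\le\delta$. Then $E=E_v$ for some $v\in\cU_\eta$. Moreover, the median $y$ of $E$ satisfies $|y|\le\eta$, and $E=y+E_w$ for some $w\in\cV_\eta$.
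\end{proposition}

\begin{proof}
\textbf{STEP 1: $B_{1/2}\subset E$.} If $|B|\le|F|<\infty$, we can intersect $F$ with a ball to bring its volume down to $|B|$. By Theorem \ref{thm:F}(b) and $G\ge0$, this does not increase the energy. Thus
\begin{equation}\label{big}
\cE_{s,G}(E)\le\cE_{s,G}(F)\qquad\text{whenever }|B|\le|F|<\infty.
\end{equation}
The choice $F=E\cup B_\rho$ shows that Lemma \ref{lem:dens} applies to $A=E^c$ in $B$, with $\Lambda=M$. So $B_{1/2}\subset E$ if $\delta$ is small.

\textbf{STEP 2: removing the constraint.} Given $F$ of finite measure, let $\rho\in[\frac12,1]$ be the least radius with $|F\cup B_\rho|\ge|B|$. Then $|B_\rho\setminus F|\le|E\setminus F|$. This follows from Step 1 if $\rho=\frac12$, and from $|B_\rho\setminus F|=|E|-|F|$ otherwise. The isoperimetric inequality gives $P_s(F\cap B_\rho)\ge P_s(B_\rho)|F\cap B_\rho|/|B_\rho|$, so by \eqref{sub}
\[
P_s(F\cup B_\rho)\le P_s(F)+\frac{P_s(B_\rho)}{|B_\rho|}\,|B_\rho\setminus F|.
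\]
Applying \eqref{big} to $F\cup B_\rho$, we obtain
\begin{equation}\label{pen}
\cE_{s,G}(E)\le\cE_{s,G}(F)+\Lambda|E\setminus F|,\qquad\Lambda:=M+2^sP_s(B)/|B|.
\end{equation}

\textbf{STEP 3: conclusion.} For $|z|\ge2$ we have $|E\cap B_1(z)|\le\delta$. By \eqref{pen} with $F=E\setminus B_\rho(z)$, Lemma \ref{lem:dens} applies to $A=E$ in $B_1(z)$. Hence $E\subset B_2$. For any bounded $F$, inequality \eqref{pen} for $F\cap B_2$ now yields
\[
P_s(E)\le P_s(F)+\Lambda|E\sd F|.
\]
This property is invariant under translations. Since $E\subset B_2$, the median $y$ tends to $0$ as $\delta\to0$. So Theorem \ref{thm:F}(c), applied to $E$ and to $E-y$, provides $v,w\in\cU_\eta$ when $\delta$ is small. Finally, $\frac1N\int_Sw\,\omega=\int_{E-y}\frac{x}{|x|}\,dx=0$ by the minimality of $y$.
\end{proof}

\begin{proposition}\label{prop:loc}
Assume \ref{H1}. There is $R_0=R_0(g)$ such that, for every $\eta>0$ and all sufficiently small $m$, every minimizer of \eqref{P} has the form
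\[
E_m=x_m+\sigma E_v,\qquad v\in\cV_\eta,\quad|x_m|\le R_0,
\]
where $x_m$ is its median. Moreover $\dist(x_m,\{g=0\})\to0$ as $m\to0$, uniformly over minimizers.
\end{proposition}

\begin{proof}
Compare $E_m$ with $B_\sigma$ and use Theorem \ref{thm:F}(a). For $\sigma\le1$ this gives a point $z$ such that
\[
\int_{E_m}g\le m\sup_{B_\sigma}g,\qquad|E_m\sd B_\sigma(z)|\le C\sigma^{s/2}m.
\]
For small $m$, at least half of $E_m$ lies in $B_\sigma(z)$, so $\inf_{B_\sigma(z)}g\le2\sup_{B_\sigma}g\to0$. By \ref{H1}, $z$ stays bounded and approaches $\{g=0\}$. In particular the potential in \eqref{PG} is at most $1$ in $B_2$ for small $m$, and Proposition \ref{prop:flat} applies.
\end{proof}

\section{Regularity and Convexity of Small Minimizers}\label{sec:reg}

\begin{lemma}[Convexity of $P_s$ near the ball]\label{lem:hess}
There are $\eta_0\in(0,\frac14]$ and $c,C>0$, depending on $N$ and $s$, such that for $\eta\le\eta_0$, $v\in\cU_\eta$ and Lipschitz $\psi$,
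\begin{align}
D^2\cP(v)[\psi,\psi]&\ge c\|\psi\|_*^2&&\text{if }\psi=\Pi\psi,\label{hess1}\\
D^2\cP(v)[\psi,\psi]&\ge-C\eta\|\psi\|_{L^2}^2&&\text{if }\textstyle\int_S\psi=0.\label{hess2}
\end{align}
\end{lemma}

\begin{proof}
Let $u=\frac1N\log v$. For $x,y\in S$ and a function $f$ on $S$, write
\[
\theta=|x-y|,\qquad\bar f=\tfrac12(f(x)+f(y)),\qquad d_f=f(x)-f(y).
\]
We compute $P_s(E_v)$ in polar coordinates and symmetrize in $x$ and $y$, as in \cite[Section 2]{F2M3}. This gives
\[
\cP(v)=\frac{P_s(B)}{|S|}\int_Se^{(N-s)u}+\frac12\int_S\int_S\int_{e^{u(y)}}^{e^{u(x)}}\!\!\int_{e^{u(y)}}^{e^{u(x)}}\frac{(rr')^{N-1}\,dr\,dr'}{((r-r')^2+rr'\theta^2)^{\frac{N+s}2}}\,dx\,dy.
\]
After the substitutions $r=e^{\bar u+ad_u}$ and $r'=e^{\bar u+bd_u}$, the second term becomes $\int_S\int_Se^{(N-s)\bar u}j_\theta(d_u)$, where
\begin{gather*}
j_\theta(d)=\tfrac12d^2\theta^{-N-s}\,\Gamma(d,d/\theta),\\
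\Gamma(d,z)=\int_{[-\frac12,\frac12]^2}e^{\frac{(N-s)d(a+b)}2}\Big(1+z^2\,\frac{4\sinh^2(d(a-b)/2)}{d^2}\Big)^{-\frac{N+s}2}da\,db.
\end{gather*}
The function $\Gamma$ is smooth and $\Gamma(0,0)=1$. Since $|d_u|\le C\eta\theta$, at $d=d_u$ we have
\[
|j_\theta|\le C\eta^2\theta^{2-N-s},\qquad|j_\theta'|\le C\eta\,\theta^{1-N-s},\qquad j_\theta''=(1+O(\eta))\,\theta^{-N-s}.
\]
Along the line $v+t\psi$ we have $\dot u=\xi:=\psi/(Nv)$ and $\ddot u=-N\xi^2$. Therefore
\begin{align*}
D^2\cP(v)[\psi,\psi]={}&-\mu_1\int_Se^{(N-s)u}\xi^2\\
&+\int_S\int_Se^{(N-s)\bar u}\Big(j_\theta''\,d_\xi^2-2s\,j_\theta'\,\bar\xi\,d_\xi+j_\theta\,O\big(\xi(x)^2+\xi(y)^2\big)\Big).
\end{align*}
The kernel $\theta^{2-N-s}$ is integrable on $S$. By the Cauchy--Schwarz inequality, the terms containing $j_\theta'$ and $j_\theta$ are thus $O(\eta)\|\xi\|_*^2$. For the same reason $\|N\xi-\psi\|_*\le C\eta\|\psi\|_*$. Hence
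\[
N^2D^2\cP(v)[\psi,\psi]=[\psi]_*^2-\mu_1\|\psi\|_{L^2}^2+O(\eta)\|\psi\|_*^2.
\]
Both claims follow by expanding $\psi$ in spherical harmonics, since $\mu_k\ge\mu_2>\mu_1$ for $k\ge2$.
\end{proof}

The lemma lets us identify a Lipschitz weak solution with the regular solution given by the inverse function theorem.

\begin{proposition}[Schauder estimate]\label{prop:schauder}
Let $b\in(0,1]$. There are $\eps_0,C>0$, depending on $N,s,b$, with the following property. Let $v\in\cV_{\eta_0}$ and $[f]_b\le\eps_0$, and assume that
\begin{equation}\label{weak}
D\cP(v)[\psi]=\frac1N\int_Sf\psi\qquad\text{for all Lipschitz }\psi=\Pi\psi.
\end{equation}
Then $\|v-1\|_{\cC^{1+s+b}(S)}\le C[f]_b$ and $\Pi h(v)=\Pi f$.
\end{proposition}

\begin{proof}
Fix $\alpha$ with $s<\alpha<\min\{1,s+b\}$. By Theorem \ref{thm:CFW} and \eqref{iso}, the map $\Psi(w)=\Pi h(1+w)$ is bi-Lipschitz from a small ball of $\Pi C^{1,\alpha}$ onto a neighbourhood of $0$ in $\Pi C^{0,\alpha-s}$. If $\eps_0$ is small, there is therefore $w$ with
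\[
\Psi(w)=\Pi f,\qquad\|w\|_{C^{1,\alpha}}\le C[f]_b,\qquad1+w\in\cV_{\eta_0}.
\]
By \eqref{first}, the function $1+w$ also satisfies \eqref{weak}. By \eqref{hess1}, the functional $\cP(v)-\frac1N\int_Sfv$ is strictly convex on $\cV_{\eta_0}$. Hence $v=1+w$.

The map $\Psi$ commutes with rotations. With $\gamma=s+b-\alpha\in(0,1)$, we get
\[
\|w\circ R-w\|_{C^{1,\alpha}}\le C\|f\circ R-f\|_{C^{0,\alpha-s}}\le C[f]_b|R-I|^\gamma.
\]
The last step interpolates between $\|f\circ R-f\|_\infty\le[f]_b|R-I|^b$ and $[f\circ R-f]_b\le2[f]_b$. We conclude by \eqref{rot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Write $E_m=x_m+\sigma E_v$ with $v\in\cV_{\eta_0}$, as in Proposition \ref{prop:loc}. Let $G(x)=\sigma^sg(x_m+\sigma x)$ and $b=\min\{\beta,1\}$. We claim that
\begin{equation}\label{Gsmall}
[G]_{C^{0,b}(B_2)}\le C\sigma^{s+\beta}.
\end{equation}
For $\beta\le1$ this follows by scaling. For $\beta>1$, minimality under translations gives $\int_{E_m}\nabla g=0$. The oscillation of $\nabla g$ on $B_{2\sigma}(x_m)\supset E_m$ is at most $C\sigma^{\beta-1}$. So $|\nabla g|\le C\sigma^{\beta-1}$ on that ball, and \eqref{Gsmall} follows.

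If $\psi=\Pi\psi$, the sets $E_{v+t\psi}$ are competitors in \eqref{PG}. Thus \eqref{weak} holds with
\[
f(\omega)=-G(v(\omega)^{1/N}\omega),\qquad[f]_b\le C\sigma^{s+\beta}.
\]
Proposition \ref{prop:schauder} gives \eqref{rate} for $v-1$, and hence for $\varphi_m=v^{1/N}-1$. If $\beta>1-s$, then $1+s+b>2$. In this case $\varphi_m\to0$ in $C^2(S)$, so $E_m$ is convex for small $m$.
\end{proof}

\section{Optimality of the Rate and of the H\"older Exponent}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}(i)]
Steiner symmetrization about $\{x_i=0\}$ does not increase $P_s$, by the Riesz rearrangement inequality on lines \cite[Chapter 3]{LL}. It strictly decreases $\int_Eg$ unless it leaves $E$ unchanged. Hence $E_m=-E_m$, and the median $x_m$ is $0$.

Let $\eps=\sigma^{s+\beta}$. The previous proof gives $E_m=\sigma E_v$, with
\[
\|v-1\|_{C^{1,\alpha}}\le C\eps\ \text{ for some }\alpha>s,\qquad\Pi h(v)=-\eps\,\Pi(v^{\beta/N}g).
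\]
We test this equation with the spherical harmonic $Y=\omega_1^2-\frac1N$. By Theorem \ref{thm:CFW},
\[
\frac{\mu_2-\mu_1}N\int_S(v-1)Y=-\eps\int_SgY+O(\eps^2).
\]
On $S$ the function $g$ is strictly increasing in $\omega_1^2$, so $\int_SgY>0$. Thus $|E_v\sd B|=\frac1N\int_S|v-1|\ge c\eps$. For every $y$, the symmetry of $E_v$ gives
\[
|B\sd B_1(y)|\le|B_1(-y)\sd B_1(y)|\le2|E_v\sd B_1(y)|.
\]
Therefore $3|E_v\sd B_1(y)|\ge|E_v\sd B|\ge c\eps$.
\end{proof}

For part (ii) we choose the sets first and then build the potential. Two lemmas are needed.

\begin{lemma}\label{lem:nonconvex}
There are smooth functions $v$ with $\int_S(v-1)=0$ such that $E_v$ is not convex and $\|v-1\|_{C^{0,1}}+\|h(v)-h(1)\|_{C^{0,1-s}}$ is arbitrarily small.
\end{lemma}

\begin{proof}
Fix $\alpha\in(s,1)$. For small $\eps$ and $J\in\mathbb N$, let
\[
v=1-\eps\sum_{j=1}^J4^{-j}Y_j,\qquad Y_j(\omega)=\operatorname{Re}\,(\omega_1+i\omega_2)^{2^j}.
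\]
Each $Y_j$ has mean zero, and $\|Y_j\|_{C^l}\le C_l2^{jl}$. So, uniformly in $J$, we have $\|v-1\|_{C^{1,\alpha}}\le C\eps$ and
\[
\|v\circ R-v\|_{C^{1,\alpha}}\le C\eps\sum_{j\ge1}2^{j(\alpha-1)}\min\{1,2^j|R-I|\}\le C\eps|R-I|^{1-\alpha}.
\]
By Theorem \ref{thm:CFW}, the same two bounds hold for $h(v)-h(1)$ in $C^{0,\alpha-s}$. Then \eqref{rot} gives $\|h(v)-h(1)\|_{C^{0,1-s}}\le C\eps$.

The section of $E_v$ by the $(x_1,x_2)$-plane is bounded by the polar curve
\[
\rho(t)=\Big(1-\eps\sum_{j=1}^J4^{-j}\cos2^jt\Big)^{1/N}.
\]
Here $\rho'(0)=0$ and $\rho''(0)\ge\eps J\rho(0)/N$. If $J>N/\eps$, then $\rho''(0)>\rho(0)$, so the curvature at $t=0$ is negative.
\end{proof}

\begin{lemma}\label{lem:quad}
Given $\kappa_0,M>0$, there are $\eta,\delta>0$ with the following property. Let $\kappa\ge\kappa_0$, and let $G$ be continuous with
\[
G\ge\kappa|x|^2\ \text{ in }\R^N,\qquad G\le M\ \text{ in }B_2,\qquad D:=\int_B(G-\kappa|x|^2)\le\delta.
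\]
Assume that $t\mapsto G(t\omega)-\kappa_0t$ is nondecreasing on $[\frac34,\frac54]$ for each $\omega\in S$. Then $\cE_{s,G}$ has a unique minimizer $E$ of volume $|B|$, and $|E\sd B|^2\le CD/\kappa_0$. If $v\in\cU_\eta$ is smooth and $h(v)+G(v^{1/N}\omega)$ is constant on $S$, then $E=E_v$.
\end{lemma}

\begin{proof}
The derivative of $v\mapsto\int_0^{v^{1/N}}G(t\omega)t^{N-1}dt$ is $\frac1NG(v^{1/N}\omega)$. Its difference quotients are at least $c\kappa_0$ for $|v-1|\le\frac14$. By \eqref{hess2}, we can therefore fix $\eta$ so small that $v\mapsto\cE_{s,G}(E_v)$ is strictly convex on $\cU_\eta$.

Any minimizer $E$ satisfies $\int_EG\le\int_BG$, by the isoperimetric inequality. Hence
\[
c|E\sd B|^2\le\int_{E\sd B}\big||x|^2-1\big|=\int_E|x|^2-\int_B|x|^2\le D/\kappa_0.
\]
If $\delta$ is small, Proposition \ref{prop:flat} shows that $E=E_w$ with $w\in\cU_\eta$. Strict convexity gives uniqueness. By \eqref{first}, a function $v$ as in the statement is a critical point in $\cU_\eta$, so $v=w$.
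\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(ii)]
For $k\ge1$ let $r_k=4^{-k}$ and $\kappa_k=r_k^{2+s}$. Let $\eta_k,\delta_k$ be given by Lemma \ref{lem:quad} for $\kappa_0=\kappa_k$ and $M=5$, and put
\[
\tau_k=\min\{1,\delta_1/|B|,\dots,\delta_k/|B|\}.
\]
By Lemma \ref{lem:nonconvex}, we can choose a smooth $v_k\in\cU_{\eta_k}$, with $E_{v_k}$ not convex, such that
\[
a_k:=c_k-h(v_k)-\kappa_kv_k^{2/N}\qquad\text{satisfies}\qquad\|a_k\|_{C^{0,1-s}(S)}\le r_k\tau_k.
\]
Here $c_k$ is the constant for which $\min a_k=0$. Take $\zeta\in C_c^\infty((\frac12,\frac32);[0,1])$ equal to $1$ on $[\frac34,\frac54]$, and define
\[
g(x)=|x|^2+\sum_{k\ge1}\gamma_k(x),\qquad\gamma_k(x)=r_k^{-s}\,\zeta(|x|/r_k)\,a_k(x/|x|).
\]
The $\gamma_k$ have disjoint supports, $0\le\gamma_k\le\tau_k$ and $[\gamma_k]_{1-s}\le C$. So $g$ is coercive and belongs to $C^{0,1-s}_{\rm loc}$.

Let $G_k(x)=r_k^sg(r_kx)$. In $B_2$ only the terms $\gamma_j$ with $j\ge k$ contribute, so $0\le G_k-\kappa_k|x|^2\le\tau_k$ there. Moreover
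\[
G_k(t\omega)=\kappa_kt^2+a_k(\omega)\qquad\text{for }t\in[\tfrac34,\tfrac54].
\]
Thus Lemma \ref{lem:quad} applies to $G_k$, and $h(v_k)+G_k(v_k^{1/N}\omega)=c_k$. It follows that $r_kE_{v_k}$ is the unique minimizer of \eqref{P} for $m_k=|B_{r_k}|$.
\end{proof}

\section{Uniqueness of Small Minimizers}\label{sec:uniq}

Two minimizers may be far apart compared with their size, and $D^2g$ may be a degenerate or singular measure. The point of the next lemma is that its error term does not depend on the displacement $z$ or on the size of $D^2G$.

\begin{lemma}\label{lem:joint}
Let $z\in\R^N$, and let $G$ be convex on $\R^N$ and $\eps$-Lipschitz on $[0,z]+B_2$. Let $v_0,v_1\in\cU_{\eta_0}$, $\psi=v_1-v_0$ and $v_t=v_0+t\psi$. Then $I(t):=\int_{tz+E_{v_t}}G$ satisfies
\[
I''\ge-C(N,s)\,\eps\,\|\psi\|_*^2\qquad\text{in the sense of distributions on }(0,1).
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $G$ is smooth and $|\nabla G|\le\eps$ on $[0,z]+B_{3/2}$. Fix $t$, write $v=v_t$, and replace $G$ by $G(tz+\cdot)$. The map $\Phi(x)=v(x/|x|)^{1/N}x$ is uniformly bi-Lipschitz from $B$ onto $E_v$, with Jacobian $v(x/|x|)$. Differentiating in polar coordinates,
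\begin{equation}\label{I2}
I''(t)=\int_{E_v}D^2G[z,z]+\frac2N\int_S(\partial_zG\circ\Phi)\,\psi+\frac1{N^2}\int_S(\nabla G\circ\Phi)\cdot\omega\,v^{\frac1N-1}\psi^2.
\end{equation}
The last term is at least $-C\eps\|\psi\|_{L^2}^2$.

Since $\int_S\psi=0$, there is a harmonic function $p$ in $B$ with $\partial_\nu p=\psi$ on $S$ and
\[
\|p\|_{H^2(B)}\le C\|\psi\|_{H^{1/2}(S)}\le C\|\psi\|_*.
\]
By the divergence theorem,
\[
\int_S(\partial_zG\circ\Phi)\,\psi=\int_B(D^2G\circ\Phi)[z,D\Phi\,\nabla p].
\]
Now $D^2G\ge0$ and $D^2G[X,X]\le|X|^2\Delta G$. So Young's inequality and a change of variables give
\[
\frac2N\Big|\int_S(\partial_zG\circ\Phi)\,\psi\Big|\le\int_{E_v}D^2G[z,z]+C\int_{E_v}q\,\Delta G,\qquad q:=|\nabla p|^2\circ\Phi^{-1}.
\]
The first term on the right is absorbed by the first term of \eqref{I2}. For the second, we integrate by parts and use the trace inequality in $W^{1,1}(B)$:
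\[
\int_{E_v}q\,\Delta G\le\eps\int_{\partial E_v}q+\eps\int_{E_v}|\nabla q|\le C\eps\,\big\||\nabla p|^2\big\|_{W^{1,1}(B)}\le C\eps\|p\|^2_{H^2(B)}\le C\eps\|\psi\|_*^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}(i)]
A convex function is locally Lipschitz, so small minimizers are convex by Theorem \ref{thm:rate}. Let $x^i+\sigma E_{v_i}$, $i=0,1$, be two minimizers, written as in Proposition \ref{prop:loc} with $v_i\in\cV_{\eta_0}$. We apply Lemma \ref{lem:joint} with
\[
G(x)=\sigma^sg(x^0+\sigma x),\qquad z=(x^1-x^0)/\sigma,\qquad\eps=\sigma^{1+s}\Lip(g;B_{R_0+2}).
\]
The sets $tz+E_{v_t}$ all have volume $|B|$, and $\psi=\Pi\psi$. By \eqref{hess1},
\[
\frac{d^2}{dt^2}\,\cE_{s,G}(tz+E_{v_t})\ge(c-C\eps)\|\psi\|_*^2.
\]
For small $m$ we have $c-C\eps>0$. Both endpoints are minimizers, so $\psi=0$, and the two sets are translates of each other. If $g$ is strictly convex, so is $y\mapsto\int_{y+\sigma E_{v_0}}g$, and then $x^0=x^1$.
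\end{proof}

\section{Unconstrained Problem and Large Minimizers}\label{sec:large}

In this section $g\ge0$ is convex and coercive. For $\lambda>0$ we minimize
\[
\cF_\lambda(E):=P_s(E)+\int_E(g-\lambda)\,dx
\]
among all sets of finite measure. By Theorem \ref{thm:F}(b), intersecting with the compact convex set $K_\lambda=\{g\le\lambda\}$ does not increase $\cF_\lambda$. So minimizers exist, and they lie in $K_\lambda$.

Lemma \ref{lem:dens} applies to a minimizer $E$ with $\Lambda=\lambda$. Hence $E$ has positive lower density at each point of the support of $\chi_E$, and therefore agrees with this support up to a null set. \emph{We identify every minimizer with this compact set.}

\begin{lemma}[Comparison]\label{lem:comp}
Let $E$ and $E'$ minimize $\cF_\lambda$ and $\cF_{\lambda'}$, with $\lambda<\lambda'$. Then $E+B_r\subset E'$ for some $r>0$.
\end{lemma}

\begin{proof}
The set $A=E+y$ is a minimizer for the potential $g(\cdot-y)-\lambda$. Compare $A$ with $A\cap E'$ and $E'$ with $A\cup E'$. Adding the two inequalities and using \eqref{sub}, we get
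\[
\int_{A\setminus E'}\big(\lambda'-\lambda+g(x-y)-g(x)\big)\,dx\le0.
\]
For small $|y|$ the integrand is positive, so $A\subset E'$.
\end{proof}

Given a unit vector $e$, a set $A$ and a point $x$, put
\[
H^-(A,x):=2\int_{\{y\cdot e<0\}}\frac{\chi_{A^c}(x+y)}{|y|^{N+s}}\,dy,\qquad
H^+(A,x):=2\int_{\{y\cdot e>0\}}\frac{\chi_{A}(x+y)}{|y|^{N+s}}\,dy.
\]
Suppose that $A$ has an interior or exterior tangent ball at $x$, with outer normal $e$. Then one of these two numbers is finite, and $H_A(x)=H^-(A,x)-H^+(A,x)$.

The next lemma is the viscosity form of the Euler--Lagrange equation, proved in \cite{CRS} for constant potentials. We include a short proof by the foliation argument of \cite{Cab}.

\begin{lemma}\label{lem:EL}
Let $E$ minimize $\cF_\lambda$ and let $x\in\partial E$. If $E$ has an interior tangent ball at $x$, then $H_E(x)\ge\lambda-g(x)$. If it has an exterior one, then $H_E(x)\le\lambda-g(x)$.
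\end{lemma}

\begin{proof}
We prove the first claim; the second follows in the same way with $E^c$ in place of $E$. Let $B_\rho(p)$ be the interior tangent ball at $x$ with half the given radius. The set $Z=B_{\rho+\tau}(p)\setminus E$ has positive measure and finite $s$-perimeter, and it shrinks to $x$ as $\tau\downarrow0$. Comparing $E$ with $E\cup Z$ gives
\[
\int_Z(\lambda-g)\le\int_Z\int_{Z^c}\frac{\chi_{E^c}(z)-\chi_E(z)}{|z-y|^{N+s}}\,dz\,dy.
\]
Fix $\eps>0$. For small $\tau$, the region $|z-y|>\eps$ contributes $\int_ZH^\eps_E$. In the remaining region we use that, for $y\in Z$ and almost every $z\notin Z$,
\[
\chi_{E^c}(z)-\chi_E(z)\le\sgn(|z-p|-|y-p|).
\]
The right side is antisymmetric in $(y,z)$, so pairs in $Z\times Z$ may be added without changing its integral. The remaining region thus contributes at most
\[
\lim_{\eps'\to0}\int_Z\int_{\eps'<|z-y|<\eps}\frac{\sgn(|z-p|-|y-p|)}{|z-y|^{N+s}}\,dz\,dy\le C\rho^{-1}\eps^{1-s}|Z|.
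\]
Here we compared the ball $B_{|y-p|}(p)$ with its tangent half-space at $y$. Divide by $|Z|$, let $\tau\to0$, and then let $\eps\to0$.
\end{proof}

Now let $A_0$ and $A_1$ be nonempty minimizers of $\cF_{\lambda_0}$ and $\cF_{\lambda_1}$, with $\lambda_0\le\lambda_1$. Writing $\co$ for the convex hull, set
\[
M_t:=(1-t)A_0+t\co A_1,\qquad\lambda_t:=(1-t)\lambda_0+t\lambda_1.
\]

\begin{lemma}[Minkowski combinations are subsolutions]\label{lem:mink}
Let $t\in[0,1)$. If $M_t$ has an exterior tangent ball at $z\in M_t$, then $H_{M_t}(z)\le\lambda_t-g(z)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:EL} we may assume $t>0$. Let $e$ be the outer normal at $z$ and let $K=\co A_1$. Write $z=(1-t)x+ty$ with $x\in A_0$ and $y\in K$. Since $M_t$ contains $(1-t)A_0+ty$ and $(1-t)x+tK$, the sets $A_0$ and $K$ have exterior tangent balls with normal $e$ at $x$ and $y$. In particular $y$ maximizes the scalar product with $e$ on $K$.

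\textbf{STEP 1: the convex hull.} We have $y=\sum t_iy_i$, a convex combination of points $y_i\in A_1$ lying on the supporting hyperplane at $y$. For $\omega\in S$ let $b(y,\omega)=\max\{r:y+r\omega\in K\}$. This is a concave function of $y\in K$, and
\[
H^-(K,y)=\frac2s\int_{\{\omega\cdot e<0\}}b(y,\omega)^{-s}\,d\omega.
\]
We use in turn the convexity of $b^{-s}$, the inclusion $A_1\subset K$, Lemma \ref{lem:EL} and the convexity of $g$:
\begin{equation}\label{hull}
H^-(K,y)\le\sum t_iH^-(K,y_i)\le\sum t_iH_{A_1}(y_i)\le\sum t_i(\lambda_1-g(y_i))\le\lambda_1-g(y).
\end{equation}

\textbf{STEP 2: the inner half-space.} Fix $\omega$ with $\omega\cdot e<0$ and $b:=b(y,\omega)>0$. By \eqref{hull}, almost every $\omega$ with $\omega\cdot e<0$ has this property. Let
\[
T=\{r>0:x+r\omega\notin A_0\},\qquad T'=\{r>0:z+r\omega\notin M_t\}.
\]
The set $M_t$ contains the segment $z+[0,tb]\,\omega$ and the set $(1-t)A_0+t(y+b\omega)$. Therefore $T'\subset(1-t)T+tb$. Since $(1-t)r+tb\ge r$ exactly when $r\le b$,
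\begin{align*}
\int_{T'}\frac{dr}{r^{1+s}}&\le(1-t)\int_T\frac{dr}{((1-t)r+tb)^{1+s}}\\
&\le(1-t)\int_T\frac{dr}{r^{1+s}}+(1-t)\int_b^\infty\Big(\frac1{((1-t)r+tb)^{1+s}}-\frac1{r^{1+s}}\Big)dr\\
&=(1-t)\int_T\frac{dr}{r^{1+s}}+t\,\frac{b^{-s}}s.
\end{align*}
Integrating in $\omega$ gives $H^-(M_t,z)\le(1-t)H^-(A_0,x)+tH^-(K,y)$.

\textbf{STEP 3: conclusion.} Since $M_t-z\supset(1-t)(A_0-x)$, scaling gives
\[
H^+(M_t,z)\ge(1-t)^{-s}H^+(A_0,x)\ge(1-t)H^+(A_0,x).
\]
Combining this with Step 2, Lemma \ref{lem:EL} and \eqref{hull}, we find
\[
H_{M_t}(z)\le(1-t)(\lambda_0-g(x))+t(\lambda_1-g(y))\le\lambda_t-g(z).\qedhere
\]
\end{proof}

\begin{proposition}[Sliding]\label{prop:slide}
Let $t\in[0,1]$ and $\lambda>\lambda_t$. Then every minimizer of $\cF_\lambda$ contains $M_t$.
\end{proposition}

\begin{proof}
For each $\mu>0$ fix a minimizer $E^\mu$ of $\cF_\mu$. By Lemma \ref{lem:comp}, it suffices to show that, for each $\eps\in(0,1)$,
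\[
d(t):=\dist\big(M_t,\R^N\setminus E^{\lambda_t+\eps}\big)>0\qquad\text{for all }t\in[0,1].
\]
The same lemma shows that $d(0)>0$ and that $E^{\lambda_t+\eps}$ is nondecreasing in $t$. The map $t\mapsto M_t$ is Lipschitz for the Hausdorff distance. Hence
\begin{equation}\label{nojump}
d(t')\ge d(t)-C(t'-t)\qquad\text{for }t<t'.
\end{equation}

Suppose that $t<1$ and $d:=d(t)>0$, and write $E=E^{\lambda_t+\eps}$. Choose $z\in M_t$ and $w\in\partial E$ with $|w-z|=d$. Then $B_d(z)$ is an interior tangent ball of $E$ at $w$, and $B_d(w)$ is an exterior tangent ball of $M_t$ at $z$. Also $M_t+(w-z)\subset E$, so $H_E(w)\le H_{M_t}(z)$. By Lemmas \ref{lem:EL} and \ref{lem:mink},
\[
\lambda_t+\eps-g(w)\le H_E(w)\le H_{M_t}(z)\le\lambda_t-g(z).
\]
It follows that $d\ge\eps/\ell$, where $\ell=\Lip(g;K_{\lambda_1+1})$.

Thus on $[0,1)$ the function $d$ takes no value in $(0,\eps/\ell)$. Starting from $t=0$ and using \eqref{nojump} in steps shorter than $\eps/(C\ell)$, we conclude that $d>0$ on $[0,1]$.
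\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}(ii)]
Let
\[
\lambda_*:=\inf\{\cE_{s,g}(E)/|E|:0<|E|<\infty\}.
\]
This number is positive, by the isoperimetric inequality and coercivity. For $\mu>\lambda_*$ we have $\cF_\mu(E^\mu)<0$, so the isoperimetric inequality gives $|E^\mu|\ge c\mu^{-N/s}$. For $\lambda\ge\lambda_*$ define
\[
\Omega_\lambda:=\bigcap_{\mu>\lambda}E^\mu.
\]
Proposition \ref{prop:slide} with $A_0=A_1=E^\mu$ and $t=1$ gives $\co E^\mu\subset E^{\mu'}$ for $\lambda_*<\mu<\mu'$. Hence $\Omega_\lambda=\bigcap_{\mu>\lambda}\co E^\mu$ is a compact convex set of positive measure. It minimizes $\cF_\lambda$ by lower semicontinuity. By Lemma \ref{lem:comp}, it contains every other minimizer of $\cF_\lambda$.

A second application of Proposition \ref{prop:slide} yields
\[
(1-t)\Omega_{\lambda_0}+t\,\Omega_{\lambda_1}\subset\Omega_{\lambda_t}\qquad\text{for }\lambda_*\le\lambda_0\le\lambda_1,\ t\in[0,1].
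\]
By the Brunn--Minkowski inequality, $\lambda\mapsto|\Omega_\lambda|^{1/N}$ is concave on $[\lambda_*,\infty)$. It is right continuous by construction, hence continuous. It is also unbounded, because for every $R$
\[
-\lambda|\Omega_\lambda|\le\cF_\lambda(\Omega_\lambda)\le\cE_{s,g}(B_R)-\lambda|B_R|.
\]

Put $m_1=|\Omega_{\lambda_*}|$. Since $\min\cF_{\lambda_*}=0$, the set $\Omega_{\lambda_*}$ attains the infimum defining $\lambda_*$ and contains every other set that does. So $m_1$ is the largest minimum point of $\cE_{s,g}(E_m)/m$.

Given $m\ge m_1$, choose $\lambda\ge\lambda_*$ with $|\Omega_\lambda|=m$. Any solution $E_m$ of \eqref{P} satisfies $\cF_\lambda(E_m)\le\cF_\lambda(\Omega_\lambda)$, so it minimizes $\cF_\lambda$. Thus $E_m\subset\Omega_\lambda$. The two sets have the same volume, so $E_m=\Omega_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
After a translation, a dilation and the addition of a constant, we may assume $a=1$ and $\min g=g(0)=0$. Let $\delta\le1$. Then
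\begin{equation}\label{pinch}
\tfrac12|x|^2\le g(x)\le\tfrac{1+\delta}2|x|^2,\qquad|\nabla g(x)-x|\le\delta|x|.
\end{equation}
The proof of Theorem \ref{thm:convex}(i) uses $g$ only through its growth and its local Lipschitz bounds. So by \eqref{pinch} we can take $m_0=m_0(N,s)$. Also $\lambda_*\le\cE_{s,g}(B)/|B|\le C(N,s)$, and hence $m_1\le|K_{\lambda_*}|\le\bar m(N,s)$. It remains to treat $m\in[m_0,\bar m]$.

Let $G(x)=\sigma^sg(\sigma x)$ and $\kappa=\frac12\sigma^{2+s}$. Then $\kappa$ lies in a compact subset of $(0,\infty)$ that depends only on $N$ and $s$. We have $\partial_tG(t\omega)\ge2\kappa t$. By \eqref{pinch}, Lemma \ref{lem:quad} applies for small $\delta$, so the rescaled minimizer $E$ is unique and $|E\sd B|\le C\sqrt\delta$.

Given $\eta\le\eta_0$, Proposition \ref{prop:flat} shows that, for small $\delta$, $E=y+E_w$ with $|y|\le\eta$ and $w\in\cV_\eta$. The function $w$ satisfies \eqref{weak} with $f(\omega)=-G(y+w(\omega)^{1/N}\omega)$. Since $|\nabla G-2\kappa x|\le C\delta$ in $B_2$, we have $[f]_1\le C(\eta+\delta)$. If $\eta$ and then $\delta$ are chosen small, Proposition \ref{prop:schauder} gives $\|w-1\|_{C^{2,s}}\le C(\eta+\delta)$, and $E$ is convex.
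\end{proof}

\end{document}
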